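\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\wM}{\widetilde{M}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
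\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Non-$\Q$-factorial wall-crossings on surfaces]{Non-$\Q$-factorial wall-crossings for Hilbert schemes of points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the correspondence between Bridgeland wall-crossing and the Minimal Model Program does not extend to all surfaces, even for Hilbert schemes of points. Suppose that a surface contains a smooth curve of genus $g$ and negative self-intersection which is not a $(-1)$- or $(-2)$-curve. Then for every $n\geq g+2$, wall-crossing turns its Hilbert scheme of $n$ points into a moduli space whose main component is not $\Q$-factorial. The simplest case is two points on the Hirzebruch surface $\F_3$. The same happens at the first wall for a very general surface of degree at least five in $\PP^3$, in an explicit range of $n$. We also exhibit a flip of a Hilbert scheme over which the ideal sheaves do not extend to stable objects for any stability condition.
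\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For the projective plane and for K3 surfaces, the Minimal Model Program (MMP) of the Hilbert scheme of points $S^{[n]}$ can be run by varying a Bridgeland stability condition \cite{ABCH,BM2,LZ}. Does this hold on an arbitrary surface? Since a wall may create extra components, the question has to be asked for the \emph{main component} of the moduli space, the closure of the locus of ideal sheaves. Flips and divisorial contractions preserve $\Q$-factoriality \cite[Section 3.7]{KM}, so our main result gives a negative answer.

\begin{thm}[See Theorem \ref{thm:all}]\label{intro:all}
Let $S$ be a smooth projective surface containing a smooth irreducible curve $C$ of genus $g$ with $C^2<0<K_S\cdot C$. For every $n\geq g+2$ there is a stability condition $\sigma$ such that:
\begin{itemize}
\item all $\sigma$-semistable objects of Chern character $(1,0,-n)$ are stable, and the ideal sheaf of $n$ general points is one of them;
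\item neither the main component of their moduli space nor its normalization is $\Q$-factorial.
\end{itemize}
\end{thm}

By adjunction, the only smooth negative curves excluded here are the $(-1)$- and $(-2)$-curves. The theorem applies to the Hirzebruch surface $\F_e$ for all $e\geq3$ and $n\geq2$. It also applies in every birational class of surfaces, since three blow-ups produce a smooth rational curve of square $-3$.

The failure can occur at the very first wall, and it does not require negative curves. The next theorem locates it in terms of $p=h^0(C,K_S|_C)$.

\begin{thm}[See Theorem \ref{thm:first}]\label{intro:first}
Let $C\subset S$ be a smooth irreducible curve of genus $g$ with $K_S\cdot C>0$ and $p\geq1$. Assume either that $C^2<0$ and $C$ is primitive in $\Num(S)$, or that $\Pic(S)=\Z[C]$. For every $n\geq g+\min(2,p)$ there is a wall with moduli spaces $S^{[n]}$ and $M_+$ on its two sides. It gives birational morphisms
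\[
S^{[n]}\xrightarrow{\ \phi\ }N\xleftarrow{\ \psi\ }\wM,
\]
where $\wM$ is the normalized main component of $M_+$ and $\phi$ is a small contraction. Moreover:
\begin{itemize}
\item if $n>g+p$, then $\psi$ is the flip of $\phi$;
\item if $n\leq g+p$, then $\psi$ contracts a divisor and $\wM$ is not $\Q$-factorial;
\item $M_+$ is irreducible if and only if $n\geq g+p$.
\end{itemize}
\end{thm}

For a very general surface of degree $d\geq5$ in $\PP^3$ and a plane section $C$, we have $g+p=(d-2)^2$. Thus the first wall is not an MMP step for $\binom{d-1}{2}+2\leq n\leq(d-2)^2$, and it gives a flip for all larger $n$. For nine points on a quintic, or two points on $\F_3$, the correspondence fails although both moduli spaces are irreducible.

One may also ask whether each MMP step comes from a moduli problem. Here the flip that the wall-crossing misses has the following property.

\begin{thm}[See Theorem \ref{thm:flip}]\label{intro:flip}
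Let $S=\F_e$ with $e\geq3$, let $C$ be the negative section, and let $n=e-1$. The flip $X^+$ of $\phi$ exists, is projective and $\Q$-factorial, and has a singular point of type $\frac1e(1,\dots,1)$. The map $Z\mapsto I_Z$ on $S^{[n]}\setminus C^{[n]}$ does not extend to a morphism from $X^+$ to a moduli space of stable objects, for any stability condition on $\mathrm D^b(S)$.
\end{thm}

\subsection{Wall-crossing and the MMP: earlier work}
The correspondence was proposed for points on $\PP^2$ in \cite{ABCH}, and was established for sheaves on $\PP^2$ in \cite{LZ}. For K3 surfaces see \cite{BM1,BM2}, for abelian surfaces \cite{Yo}, and for Enriques surfaces \cite{NY}. Bertram and Coskun studied it for $\PP^1\times\PP^1$ and $\F_1$ \cite{BC}. On more general surfaces, \cite{BHL} computes nef cones of Hilbert schemes from the first wall, which destabilizes the subschemes lying on a curve of minimal degree. Theorem \ref{intro:first} describes what lies on the other side of such a wall.

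Two earlier results are closest to ours. Tramel and Xia \cite{TX} crossed a wall for the class of a single point on a surface with a rational curve of square $-e$. They obtained $S$ glued to $\PP^{e-1}$, a reducible space whose main component is still the smooth surface $S$. Rezaee \cite{Re} found a wall for canonical curves of genus four in $\PP^3$ with a small contraction on one side, a divisorial contraction on the other, and a main component which is not $\Q$-factorial. To our knowledge, no such example was known on a surface.

Describing the new boundary of the main component as the locus where a Yoneda product has a kernel is a technique of \cite{Re}. Passing from one side of a wall to the other by a blow-up and an elementary modification is the method of \cite{Th1,AB}.

\medskip\noindent\textbf{Strategy of the proof.}
If $Z$ lies on $C$, then $I_Z(C)$ is an extension of $B=\OO_C(C-Z)$ by $\OO_S$. In Section \ref{sec:wall} we find a wall with these two stable factors. In Section \ref{sec:exc} we blow up the destabilized locus and modify the universal sheaf. The exceptional divisor $\E$ then parametrizes extensions in the opposite direction. The fibre of $\E$ over an extension class $v$ is the projectivized kernel of a linear map
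\[
\mu_v\colon H^0(C,\OO_C(Z))\longrightarrow H^0(C,K_S|_C)^\vee .
\]
In the critical range this kernel is generically a line, so $\E$ survives as a divisor in the new moduli space. For special $v$ the kernel is larger, and a curve of degree $-1$ on $\E$ is contracted. This prevents the image of $\E$ from being $\Q$-Cartier. Adding points away from $C$ gives all larger $n$. The three theorems are deduced in Section \ref{sec:bir}.

\medskip\noindent\textbf{Notation.}
\begin{center}
\begin{tabular}{rl}
$g$, $p$: & the genus of $C$, and $h^0(C,K_S|_C)$\\
$\sigma_-,\sigma_0,\sigma_+$: & stability conditions before, on and after the wall\\
$M_-,M_0,M_+$: & the corresponding moduli spaces\\
$U$: & the open locus of twisted ideal sheaves in $M_+$\\
$\wM$: & the normalization of the closure of $U$ in $M_+$
\end{tabular}
\end{center}

\medskip\noindent\textbf{Conventions.}
We work over $\C$, and $\PP(V)$ is the space of lines in $V$. Moduli spaces are algebraic spaces and are taken with fixed determinant. A space is $\Q$-factorial if it is normal and every Weil divisor has a Cartier multiple. Walls are crossed moving away from the large volume limit. We work with $I_Z(C)$ in place of $I_Z$. This is harmless, because tensoring with a line bundle acts on stability conditions.

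\section{Bridgeland stability on surfaces}

Let $H$ be an ample $\Q$-divisor on $S$ and put $h=H^2$. For $E\in\mathrm D^b(S)$ write
\[
(r,c,d)=(\ch_0E,\ H\cdot\ch_1E,\ \ch_2E).
\]
Fix $s\in\Q$. The heart $\Coh^s(S)$ consists of the complexes $E$ in degrees $-1,0$ such that $\mathcal H^{-1}(E)$ is torsion-free with all Harder--Narasimhan slopes $c/(hr)$ at most $s$, and all such slopes of $\mathcal H^0(E)$ exceed $s$. For $t>0$, let $\sigma_{s,t}$ be stability in this heart with respect to
\[
\nu_{s,t}=\frac{d-sc+\frac12(s^2-t^2)hr}{c-shr},
\]
where $\nu_{s,t}=+\infty$ if the denominator vanishes. We use the following standard facts. See \cite{Br,AB} and \cite[Sections 5 and 6]{MS}, and also \cite{To,AHH} for the last part.

\begin{thm}\label{thm:standard}
Each $\sigma_{s,t}$ is a Bridgeland stability condition, and its semistable objects satisfy $c^2-2hrd\geq0$. For a given object, stability is open in $t$ and semistability is closed in $t$. Fix a numerical class with $r\in\{0,1\}$ and $c-shr>0$.
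\begin{enumerate}
\item[(i)] For $t'$ sufficiently close to $t$, an object of this class is $\sigma_{s,t'}$-stable if and only if it is $\sigma_{s,t}$-semistable and all its proper nonzero subobjects with the same $\nu_{s,t}$ have smaller $\nu_{s,t'}$. If $r=1$, strictly semistable objects exist only for a discrete set of $t$.
\item[(ii)] Let $t\gg0$. If $r=1$, the stable objects are the torsion-free sheaves. If $r=0$, they are the pure one-dimensional sheaves which are stable for the slope $d/c$.
\item[(iii)] Stability is open in families, and the semistable objects have a proper good moduli space whose points are the S-equivalence classes.
\end{enumerate}
\end{thm}

All our stability arguments use the following form of the Bogomolov inequality. It is the usual estimate at the two endpoints of a numerical wall.

\begin{lem}\label{lem:ends}
Let $E$ be $\sigma_{s,t}$-semistable of finite slope $\nu$. Put
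\[
x=s+\nu,\qquad \rho=\sqrt{\nu^2+t^2},\qquad s_\pm=x\pm\rho,\qquad
\alpha=c-s_+hr,\qquad \beta=c-s_-hr .
\]
Then $E$ and each of its Jordan--H\"older factors satisfy
\[
d=xc-\tfrac12s_+s_-hr,\qquad \alpha\beta=c^2-2hrd,\qquad \beta-\alpha=2\rho hr .
\]
For each of them, $\alpha$ and $\beta$ are nonnegative and not both zero.
\end{lem}

\begin{proof}
The first identity says that the slope equals $\nu$, and the second follows from it. The third is immediate. Thus $\alpha\beta\geq0$. Since $s_-<s<s_+$, the positive number $c-shr$ is a combination of $\alpha$ and $\beta$ with positive coefficients.
\end{proof}

\section{The wall and its two chambers}\label{sec:wall}

From now on $C\subset S$ is a smooth irreducible curve of genus $g$ with $K_S\cdot C>0$, and we are in one of two cases:
\begin{enumerate}
\item[(A)] $C^2<0$;
\item[(B)] $\Pic(S)=\Z[C]$ and $p\geq1$.
\end{enumerate}
In both cases every $C'\in|C|$ is integral. The restriction $H^0(\OO_S(C))\to H^0(\OO_{C'}(C))$ is surjective, because its target is zero in case (A) and $H^1(\OO_S)=0$ in case (B). Riemann--Roch and Serre duality give
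\begin{equation}\label{eq:dimC}
\dim|C|=C^2+1-g+p,\qquad h^0(K_S|_{C'})=p\quad\text{for all }C'\in|C| .
\end{equation}
In case (A) this reads $p=g-1-C^2$, so $p\geq1$ there too.

Fix integers $k\geq g+\min(2,p)$ and $j\geq0$, with $j=0$ in case (B). We will place $k$ points on the curve and $j$ points away from it. Put
\[
n=k+j,\qquad m=k-\tfrac12C^2,\qquad b=k-C^2+g-1=k+1-g+K_S\cdot C .
\]
In case (A) we have $k\geq2$ and $m>2$. In case (B), $K_S$ is a positive multiple of $C$, so $k>g>C^2$. In particular $k>C^2$ in both cases.

In case (B) we take $H=C/C^2$. In case (A) we take $H$ from the next lemma.

\begin{lem}\label{lem:H}
In case (A) there is an ample $\Q$-divisor $H$ with $H\cdot C=1$, with $h\geq\max(1,j)$, and with $H\cdot D>j$ for every irreducible curve $D\neq C$. If $C$ is primitive in $\Num(S)$, we can also arrange that $H$ has integer degree on every divisor.
\end{lem}

\begin{proof}
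Choose a rational class $H_0$ with $H_0\cdot C=1$, and choose it in the dual lattice of $\Num(S)$ if $C$ is primitive. Put $e=-C^2$ and take an ample divisor $A$ such that $H_0+eA$ is ample. The divisor $A'=eA+(A\cdot C)C$ has degree zero on $C$, positive degree on all other curves, and positive square. The class $H_0+A'=(H_0+eA)+(A\cdot C)C$ has positive degree on all curves and positive square, so it is ample. Now $H=H_0+\ell A'$ works for any large integer $\ell$.
\end{proof}

In both cases $H\cdot C=1$. We consider objects of rank one with determinant $\OO_S(C)$ and $\ch_2=\frac12C^2-n$, such as $I_Z(C)$ for $Z\in S^{[n]}$. They have $(r,c,d)=(1,1,-m-j)$.

\begin{defn}
Put $s=-m$ and $t_0=\sqrt{m^2-2j/h}$. For a sufficiently small $\varepsilon>0$ let
\[
\sigma_-=\sigma_{s,t_0+\varepsilon},\qquad \sigma_0=\sigma_{s,t_0},\qquad \sigma_+=\sigma_{s,t_0-\varepsilon},
\]
and let $M_-,M_0,M_+$ be the moduli spaces of semistable objects with the above invariants. Let $\cJ$ be the relative compactified Jacobian parametrizing rank one torsion-free sheaves $B$ with $\chi(B)=-b$ on members of $|C|$ \cite{AK}.
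\end{defn}

The sheaves in $\cJ$ have $(r,c,d)=(0,1,-m)$. An example is $\OO_C(C-Z)$ for a divisor $Z$ of degree $k$. Note that $t_0>1$ in case (A), and that $2t_0h>1$ in both cases.

\begin{prop}\label{prop:factors}
Every $B\in\cJ$ is $\sigma_0$-stable. So is $I_W$, for every subscheme $W\subset S\setminus C$ of length $j$.
\end{prop}

\begin{proof}
These sheaves are stable for $t\gg0$. It suffices to show that they are not strictly semistable for any $t\geq t_0$. Otherwise there is an exact sequence $0\to F\to E\to G\to0$ in $\Coh^s(S)$, where $E$ is the sheaf in question and $F,G$ are nonzero and semistable of the same finite slope. Then $F$ is a sheaf, and the kernel of the sheaf map $F\to E$ is the torsion-free sheaf $\mathcal H^{-1}(G)$. We apply Lemma \ref{lem:ends}, in which $\alpha$ and $\beta$ are additive.

Let $E=B$. Then $\alpha(B)=\beta(B)=1$, so every factor has $2\rho h|r|\leq1$. As $2\rho h\geq2t_0h>1$, all factors have rank zero. Hence $F$ is a nonzero subsheaf of $B$. Then $G$ has zero-dimensional support and infinite slope, a contradiction.

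Let $E$ be any semistable object with $(r,c,d)=(1,0,0)$. We have $\alpha\beta=0$ and $\beta>\alpha$, so $\alpha(E)=0$. Every factor then has $\alpha=0$, hence positive rank. So there is only one factor. This settles the case $j=0$.

Finally let $E=I_W$ with $j>0$. From $\alpha\beta=2hj$ and $\beta\geq2\rho h\geq2h$ we get $\alpha(E)\leq j$. Every factor satisfies $2\rho hr\geq-j>-2h$, so it has $r\geq0$. The sheaf $F$ is torsion-free, so it has rank one. The map $F\to I_W$ is nonzero, hence injective, and $G=I_W/F$. Its divisorial support $D$ has degree
\[
0<H\cdot D=c(G)=\alpha(G)\leq j .
\]
By Lemma \ref{lem:H}, $D=\ell C$ for some $\ell>0$. Since $W$ misses $C$, the sheaf $G$ surjects onto $\OO_D$ with zero-dimensional kernel. Therefore $d(G)\geq-\frac12\ell^2C^2>0$. On the other hand, $\alpha(E)=-s_+h\geq0$ gives $x<0$, and so $d(G)=x\,c(G)<0$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:ext}
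With $B$ and $W$ as above, every nonsplit extension $0\to B\to E\to I_W\to0$ is $\sigma_+$-stable. Every nonsplit extension $0\to I_W\to E\to B\to0$ is $\sigma_-$-stable.
\end{cor}

\begin{proof}
We have $\nu_{s,t}(B)=0$ and $\nu_{s,t}(I_W)=(t_0^2-t^2)/(2m)$. In a nonsplit extension of two stable objects of equal slope, the given subobject is the only proper nonzero subobject of that slope. Apply Theorem \ref{thm:standard}(i).
\end{proof}

We say that we are in the \emph{first wall case} if $j=0$ and $H$ has integer degree on every divisor. By Lemma \ref{lem:H}, this can be arranged under the hypotheses of Theorem \ref{intro:first}. Let $P\subset S^{[k]}$ be the closed locus of subschemes lying on a member of $|C|$.

\begin{prop}\label{prop:first}
In the first wall case the following hold.
\begin{enumerate}
\item[(i)] $M_-=S^{[n]}$.
\item[(ii)] Every strictly $\sigma_0$-semistable object has exactly two Jordan--H\"older factors, $\OO_S$ and some $B\in\cJ$.
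\item[(iii)] $M_+$ is the disjoint union of $U=S^{[n]}\setminus P$ and the locus $M'$ of nonsplit extensions $0\to B\to E\to\OO_S\to0$ with $B\in\cJ$. The locus $M'$ is irreducible of dimension $n+g+p-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Here $t_0=m$. Let $t>m$, and apply Lemma \ref{lem:ends} to a semistable object of class $(1,1,-m)$ or $(0,1,-m)$. For the first class $s_+s_-=2\nu/h<0$, and for the second $s_\pm=-m\pm t$. In both cases $s_-<0<s_+$, so each factor has
\[
c=\frac{s_+\beta-s_-\alpha}{s_+-s_-}>0 .
\]
These are integers with sum one, so there is a single factor. Hence neither class has a wall with $t>m$. This proves (i).

At $t=m$ we have $\alpha=c$, $\beta=c+2mhr$ and $d=-mc$. Exactly one factor $G$ has $c=1$, and the others have $c=d=0$ and $r>0$. Since $2mh>1$ and $\beta(G)\geq0$, the rank of $G$ is nonnegative. A strictly semistable object therefore has two factors, $F$ of class $(1,0,0)$ and $G$ of class $(0,1,-m)$. Both remain stable for all $t\geq m$, by the previous paragraph and the proof of Proposition \ref{prop:factors}.

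By Theorem \ref{thm:standard}(ii), $F=I_T(D)$ for a finite subscheme $T$ and a divisor $D$ with $H\cdot D=0$ and $D^2=2\operatorname{length}T$. The Hodge index theorem gives $D\equiv0$ and $T=\emptyset$. The sheaf $G$ is pure of degree one, so it is torsion-free of rank one on an integral curve $C'$. The determinant gives $D+C'\sim C$. In case (A) we get $C'\cdot C<0$, hence $C'=C$. So $D\sim0$ in both cases, which proves (ii).

By (i), (ii) and Theorem \ref{thm:standard}(i), the $\sigma_0$-stable objects are the sheaves $I_Z(C)$ without sections, and the remaining $\sigma_+$-stable objects are those of $M'$. The space $\cJ$ is projective over $|C|$ with irreducible fibres of dimension $g$ \cite{AIK,AK}, so it is irreducible. For $B\in\cJ$ on $C'$ we have $\chi(B)-\chi(\OO_{C'})=C^2-n<0$. Hence $H^0(B)=0$, and $\Ext^1(\OO_S,B)=H^1(B)$ has dimension $b$. An extension determines its torsion subsheaf $B$, and its class up to a scalar. Thus $M'$ is the bijective image of a $\PP^{b-1}$-bundle over $\cJ$. By \eqref{eq:dimC}, its dimension is $\dim|C|+g+b-1=n+g+p-1$.
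\end{proof}

\section{The exceptional divisor}\label{sec:exc}

In this section $j$ is arbitrary again. We find limits of ideal sheaves among the extensions of Corollary \ref{cor:ext}, and show that they form a divisor which is not $\Q$-Cartier.

\subsection{The normal bundle}
Let $X^\circ\subset S^{[k]}$ be the open set of subschemes which lie on no singular member of $|C|$, and put $P^\circ=P\cap X^\circ$. For a smooth $C'\in|C|$ and a line bundle $L$ of degree $k$ on $C'$, put
\[
B_L=\OO_{C'}(C)\otimes L^{-1},\qquad V_L=H^1(B_L)=H^0(K_S|_{C'}\otimes L)^\vee,\qquad \Lambda=H^0(K_S|_{C'}).
\]
The spaces $V_L$ and $\Lambda$ have dimensions $b$ and $p$. Each $v\in V_L$ defines a linear map
\[
\mu_v\colon H^0(L)\to\Lambda^\vee,\qquad \mu_v(u)(w)=v(wu).
\]

\begin{lem}\label{lem:normal}
The variety $P^\circ$ is smooth and irreducible. Its normal bundle, restricted to $|L|=\PP(H^0(L))$, is
\[
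\{u\otimes v:\ \mu_v(u)=0\}\subset\OO_{|L|}(-1)\otimes V_L .
\]
\end{lem}

\begin{proof}
Two members of $|C|$ meet in a scheme of length $C^2<k$. So $H^0(I_Z(C))$ is spanned by one section $f$ for every $Z\in P$. It follows that the relative Hilbert scheme of the smooth members of $|C|$ embeds in $X^\circ$, with image $P^\circ$. This gives the first claim.

Let $Z\in|L|$ be cut out by $u\in H^0(L)$ on $C'=\{f=0\}$. A tangent vector $\xi\in\Hom(I_Z,\OO_Z)$ gives $\xi(f)\in H^0(\OO_Z(C))$. The map $\xi\mapsto\xi(f)$ is surjective, because locally $f$ is part of a regular sequence generating $I_Z$. The vector $\xi$ is tangent to $P^\circ$ exactly when $\xi(f)$ comes from $H^0(\OO_S(C))$, or equivalently from $H^0(\OO_{C'}(C))$. Hence the connecting homomorphism of
\begin{equation}\label{eq:conn}
0\to B_L\xrightarrow{\ u\ }\OO_{C'}(C)\to\OO_Z(C)\to0
\end{equation}
identifies the normal space with the kernel of $u\colon H^1(B_L)\to H^1(\OO_{C'}(C))=\Lambda^\vee$. By Serre duality this map is $v\mapsto\mu_v(u)$. As $Z$ moves in $|L|$, the section $f$ stays fixed and the first term of \eqref{eq:conn} becomes $B_L\boxtimes\OO(-1)$. This gives the twist.
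\end{proof}

\subsection{Limits of ideal sheaves}
Let $\widehat X$ be the blow-up of $X^\circ$ along $P^\circ$, with exceptional divisor $\E$. By Lemma \ref{lem:normal}, the points of $\E$ over $|L|$ are the pairs $([u],[v])$ with $\mu_v(u)=0$.

Let $\cI$ be the pull-back to $S\times\widehat X$ of the family $I_Z(C)$. Over $\E$ it has the quotient $\cB$ with fibres $\OO_{C'}(C-Z)$. Define
\[
\cE=\ker(\cI\to\cB).
\]

\begin{lem}\label{lem:modif}
The sheaf $\cE$ is flat over $\widehat X$. Its fibre at $([u],[v])\in\E$ is the extension $0\to B_L\to E_v\to\OO_S\to0$ with class proportional to $v$. In particular this extension is nonsplit.
\end{lem}

\begin{proof}
The sheaf $\cB$ is flat over the Cartier divisor $\E$, so it has Tor-dimension one over $\widehat X$. This gives flatness.

Restrict to a disc with coordinate $\tau$ which meets $\E$ transversally at the given point. Let $\xi$ be its tangent vector in $X^\circ$, so that $\xi$ has normal direction $v$. On the disc, $\cE$ consists of the sections of $\cI$ whose restriction to $\tau=0$ is a multiple of $f$. The central fibre $\cE/\tau\cE$ has the subsheaf $\tau\cI/\tau\cE\cong B_L$, with quotient $\cE/\tau\cI=\OO_S\cdot f$.

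Choose local sections $f+\tau f_i$ of $\cI$ lifting $f$. The extension class is given by the cocycle $(f_i-f_{i'})|_{C'}$ at $\tau=0$. Since $f_i|_Z=\pm\xi(f)$, this is the image of $\pm\xi(f)$ under the connecting homomorphism of \eqref{eq:conn}. It is therefore a nonzero multiple of $v$.
\end{proof}

Thus the set of points of $\E$ with fibre isomorphic to $E_v$ is $\PP(\ker\mu_v)$.

\begin{lem}\label{lem:ranks}
Suppose that $k\leq g+p$, and let $L$ be a general line bundle of degree $k$ on $C$. There are nonzero $v_1,v_2\in V_L$ with $\dim\ker\mu_{v_1}=1$ and $\dim\ker\mu_{v_2}\geq2$.
\end{lem}

\begin{proof}
Put $a=h^0(L)=k+1-g$, so that $1\leq a-1\leq p$. Then $a-1$ general points of $C$ impose independent conditions both on $H^0(L)$ and on $\Lambda$. Trivialize the line bundles at these points, and let $v_1$ be the sum of the evaluations there. The map $\mu_{v_1}$ is a surjection $H^0(L)\to\C^{a-1}$ followed by an injection $\C^{a-1}\to\Lambda^\vee$. Hence $v_1\neq0$ and the kernel is a line.

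If $a\geq3$, let $v_2$ be the evaluation at one general point. Then $\mu_{v_2}$ has rank one. If $a=2$, then $p=1$ by our lower bound on $k$. The products $wu$ span a subspace of dimension at most $2$ in $H^0(K_S|_C\otimes L)$, which has dimension $b=2+K_S\cdot C>2$. Take $v_2\neq0$ vanishing on this subspace. Then $\mu_{v_2}=0$.
\end{proof}

\subsection{A divisor which is not $\Q$-Cartier}
The torsion-free sheaves in $M_+$ form the open subspace $U$, which is also an open subset of $S^{[n]}$.

\begin{prop}\label{prop:key}
The set $U$ is nonempty. If $k\leq g+p$, then $\wM\setminus U$ contains a prime divisor $\Sigma$ of $\wM$ which is not $\Q$-Cartier.
\end{prop}

\begin{proof}
Let $\Omega\subset\widehat X\times(S\setminus C)^{[j]}$ be the open set where the two subschemes $Z$ and $W$ are disjoint. It is smooth and irreducible of dimension $2n$, and it contains the prime divisor $\E'=\E\times(S\setminus C)^{[j]}$. Tensor $\cE$ with the ideal of the universal subscheme $W$. As $\cE$ is invertible near $W$, the result is flat over $\Omega$.

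Off $\E'$ the fibres of this family are the sheaves $I_{Z\cup W}(C)$. On $\E'$ they are the extensions of $I_W$ by $B_L$ with class
\[
0\neq v\in H^1(B_L)=\Ext^1(I_W,B_L).
\]
These are $\sigma_+$-stable by Corollary \ref{cor:ext}. After shrinking $\Omega$ around $\E'$, all fibres are $\sigma_+$-stable. So $U\neq\emptyset$, and we obtain a morphism $\Omega\to M_+$ which maps $\Omega\setminus\E'$ to $U$ with finite fibres. It dominates the main component, hence lifts to $\pi\colon\Omega\to\wM$.

Assume $k\leq g+p$, and take $L,v_1,v_2$ from Lemma \ref{lem:ranks}. An extension as above determines $W$, $B_L$ and $[v]$. The class $v_1$ therefore gives a fibre of $\pi|_{\E'}$ consisting of one point. Hence $\pi|_{\E'}$ is generically finite, and $\Sigma=\overline{\pi(\E')}$ is a prime divisor. It is disjoint from $U$, so $\pi^{-1}(\Sigma)=\E'$ as sets.

Suppose that a positive multiple of $\Sigma$ is Cartier. Its pull-back is $\ell\,\E'$ for some $\ell>0$. Fix $W$, and let $\Gamma\subset\E'$ be the curve of points $([u],[v_2],W)$ where $[u]$ runs over a line in $\PP(\ker\mu_{v_2})$. The map $\pi$ contracts $\Gamma$, so $\E'\cdot\Gamma=0$. But $\OO(\E')|_\Gamma$ is the tautological line in the normal bundle. By Lemma \ref{lem:normal} this is $\OO(-1)\otimes v_2$, so $\E'\cdot\Gamma=-1$. This is a contradiction.
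\end{proof}

\section{Birational geometry of the wall-crossing}\label{sec:bir}

We can now prove Theorem \ref{intro:all}.

\begin{thm}\label{thm:all}
Let $C^2<0<K_S\cdot C$ and $n\geq g+2$. Put $k=g+\min(2,p)$ and $j=n-k$. Then $M_+$ parametrizes stable objects only, it contains $I_Z(C)$ for general $Z\in S^{[n]}$, and neither its main component nor $\wM$ is $\Q$-factorial.
\end{thm}

\begin{proof}
The first claim follows from Theorem \ref{thm:standard}(i). Since $k\leq g+p$, Proposition \ref{prop:key} shows that $U\neq\emptyset$ and that $\wM$ is not $\Q$-factorial. A $\Q$-factorial main component would be normal, hence equal to $\wM$.
\end{proof}

\subsection{The first wall}
We need a determinant line bundle. Fix a point $y\in S$ and put $\chi=\chi(I_Z(C))$ for $Z\in S^{[n]}$. For a family $\mathcal F$ of objects of our class over a base $T$, let
\[
\cD=\det\big(R\mathrm{pr}_{T*}\mathcal F\big)\otimes\det\big(\mathcal F|_{\{y\}\times T}\big)^{-\chi},
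\]
where the restriction is derived. The objects have rank one, so scalar automorphisms act trivially on $\cD$. Hence $\cD$ descends to any moduli space of simple objects of this class, in particular to $M_\pm$.

For $B\in\cJ$, the universal extensions over $\PP(\Ext^1(B,\OO_S))$ and $\PP(\Ext^1(\OO_S,B))$ are
\[
0\to\OO\to\mathcal F\to B\boxtimes\OO(-1)\to0,\qquad
0\to B\boxtimes\OO(1)\to\mathcal F\to\OO\to0 .
\]
Since $B$ has rank zero and $\chi(B)=-b$, we find
\begin{equation}\label{eq:degrees}
\cD|_{\PP(\Ext^1(B,\OO_S))}=\OO(b),\qquad \cD|_{\PP(\Ext^1(\OO_S,B))}=\OO(-b).
\end{equation}

In the first wall case, let $N$ be the normalization of the closure of $U$ in $M_0$. The maps $M_\pm\to M_0$ induce proper morphisms $\phi\colon S^{[n]}\to N$ and $\psi\colon\wM\to N$, which are isomorphisms over $U$. The following is Theorem \ref{intro:first}.

\begin{thm}\label{thm:first}
In the first wall case, $\phi$ is a small contraction and $\cD$ is $\phi$-ample. Moreover:
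\begin{enumerate}
\item[(i)] If $n>g+p$, then $\psi$ is small and $\cD^{-1}$ is $\psi$-ample, so $\psi$ is the flip of $\phi$ with respect to $\cD^{-1}$.
\item[(ii)] If $n\leq g+p$, then $\psi$ contracts a divisor and $\wM$ is not $\Q$-factorial.
\item[(iii)] If $n\geq g+p$, then $M_+$ is irreducible. Otherwise it has two components, the main component and $M'$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:first}, the fibres of $M_-\to M_0$ and $M_+\to M_0$ over $[\OO_S\oplus B]$ are bijective images of the two projective spaces in \eqref{eq:degrees}. All other fibres are points. Hence $\cD$ is $\phi$-ample and $\cD^{-1}$ is $\psi$-ample.

The map $\phi$ contracts the linear systems $|L|$, which have positive dimension, and its exceptional locus lies in $P$. The Hilbert scheme of $n$ points on an integral curve in $S$ has dimension $n$ \cite{AIK}. By \eqref{eq:dimC},
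\[
\operatorname{codim}P=n-\dim|C|=(n+1-g)+(K_S\cdot C-p).
\]
We have $p\leq K_S\cdot C+1$, so this is at least $2$ when $n\geq g+2$. In the remaining case $n=g+1$ and $p=1$, and it equals $1+K_S\cdot C\geq2$. So $\phi$ is small.

If $n>g+p$, then $\dim M'=n+g+p-1\leq2n-2$. This proves (i).

If $n\leq g+p$, Proposition \ref{prop:key} gives the divisor $\Sigma$, which is not $\Q$-Cartier. Its image in $M_0$ has dimension at most $\dim\cJ=\dim|C|+g<\dim P\leq2n-2$. So $\psi$ contracts $\Sigma$, which proves (ii).

If $n\geq g+p$, then $h^0(L)>p$ for every $L$ of degree $n$ on a smooth member of $|C|$. Hence every $\mu_v$ has a kernel. By Lemma \ref{lem:modif}, every $E_v$ is a limit of sheaves in $U$. These extensions are dense in $M'$, so $M_+$ is irreducible. If $n<g+p$, then $\dim M'\geq2n$. So $M'$ is not contained in the boundary of the main component, and it is a second component.
\end{proof}

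\begin{exa}
Let $S=\F_3$ and $n=2$. Then $P=C^{[2]}\cong\PP^2$, and $M'$ is parametrized by $\PP(V_L)\cong\PP^3$. In monomial bases,
\[
\mu_v=\begin{pmatrix}v_0&v_1&v_2\\ v_1&v_2&v_3\end{pmatrix}.
\]
The wall-crossing removes a plane from the fourfold $S^{[2]}$ and inserts a divisor. By the proof of Proposition \ref{prop:key}, this divisor fails to be $\Q$-Cartier over the twisted cubic where $\mu_v$ has rank one.
\end{exa}

\subsection{A flip which is not given by stable objects}
Let $\mathrm{Spl}(S)$ be Inaba's algebraic space of complexes $E$ with $\Hom(E,E)=\C$ and no negative self-extensions \cite{In}. A stable object for any stability condition has these properties. So Theorem \ref{intro:flip} follows from the next statement.

\begin{thm}\label{thm:flip}
Let $S=\F_e$ with $e\geq3$, let $C$ be the negative section, and let $n=e-1$. Then $X=S^{[n]}$ is a Mori dream space and $\phi$ contracts an extremal ray. Its flip $X^+$ is projective and $\Q$-factorial, and it contains $\A^{2n}/\boldsymbol\mu_e$ as an open subset, where the group $\boldsymbol\mu_e$ of $e$-th roots of unity acts by scalars. The map $Z\mapsto I_Z(C)$ on $U=X\setminus C^{[n]}$ does not extend to a morphism $X^+\to\mathrm{Spl}(S)$.
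\end{thm}

\begin{proof}
Here $g=0$, $p=n$, $b=2n$ and $P=C^{[n]}=|L|\cong\PP^n$.

\smallskip\emph{Step 1: existence.} As $S$ is toric, there is a klt pair $(S,\Theta)$ with $-(K_S+\Theta)$ ample. The quotient $S^n\to S^{(n)}$ is \'etale in codimension one, and the Hilbert--Chow morphism is crepant. So $\Theta$ induces a klt pair on $X$ whose anti-log-canonical class is nef and big. By \cite[Corollary 1.3.2]{BCHM}, $X$ is a Mori dream space.

The Positivity Lemma of \cite{BM1} attaches to $\sigma_0$ a nef class on $X$ which vanishes exactly on the curves of S-equivalent objects. These are the curves in $P$, and they span a single ray. Thus $\phi$ is the contraction of an extremal ray, and its flip exists and is projective and $\Q$-factorial.

\smallskip\emph{Step 2: a neighbourhood of $P$.} The total space of $\OO_C(C)$ is open in $S$. Its subschemes of length $n$ which project isomorphically onto a subscheme of $C$ form an open set $T\subset X$. This is the total space of the vector bundle on $P$ with fibres $H^0(\OO_Z(C))$, which is the normal bundle of $P$. By Lemma \ref{lem:normal},
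\[
T=Y_-/\C^*,\qquad Y_-=\{(u,v)\in\A^{n+1}\times\A^{2n}:\ u\neq0,\ \mu_v(u)=0\},
\]
where $u$ has weight $1$ and $v$ has weight $-1$. The variety $Y_-$ is smooth and irreducible of dimension $2n+1$.

Let $\kappa(v)\in\A^{n+1}$ be the vector of signed maximal minors of the $n\times(n+1)$ matrix $\mu_v$. It spans $\ker\mu_v$ when this kernel is a line, and it is zero otherwise. Hence $\kappa(v)=zu$ for a unique regular function $z$ on $Y_-$. This function has weight $-n-1=-e$, and it is nonzero by Lemma \ref{lem:ranks}.

The irreducible variety of pairs $([u],v)$ with $\mu_v(u)=0$ has dimension $2n$. It maps birationally onto $\A^{2n}$, with positive-dimensional fibres over $\{\kappa=0\}$. Therefore
\begin{equation}\label{eq:kappa}
\dim\{\kappa=0\}\leq2n-2 .
\end{equation}

\smallskip\emph{Step 3: the flip in coordinates.} Let $Y$ be the normalization of the closure of the graph of $z$ in $\A^{n+1}\times\A^{2n}\times\A^1$. Its open set $\{u\neq0\}$ is $Y_-$. The equation $zu=\kappa(v)$ holds on $Y$. By comparing dimensions, it identifies the open set $\{z\neq0\}$ with $\A^{2n}\times\C^*$. Together with \eqref{eq:kappa}, it also shows that $\{u=0\}$ has codimension at least two in $Y$.

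The two GIT quotients of $Y$ by $\C^*$ are $T$ and
\[
T^+=\{(v,z)\neq0\}/\C^* .
\]
They are projective over the normal variety $T_0=\Spec\C[Y]^{\C^*}$, with positive weights relatively ample on $T$ and negative weights relatively ample on $T^+$ \cite[Section 1]{Th2}. Their common open set is $\{u\neq0,\ v\neq0\}/\C^*=T\setminus P$. It consists of closed orbits with trivial stabilizers, so it embeds in $T_0$. Thus $T\to T_0$ is the contraction of $P$ to a point, that is, the restriction of $\phi$. The complement of $T\setminus P$ in $T^+$ lies in $\{u=0\}/\C^*$, so $T^+\to T_0$ is small. By uniqueness of flips, $T^+$ is an open subset of $X^+$. Its chart $\{z\neq0\}$ is $\A^{2n}/\boldsymbol\mu_e$.

\smallskip\emph{Step 4: the obstruction.} We have $\Pic T=\Pic P$, so by \eqref{eq:degrees} the bundle $\cD|_T$ corresponds to the weight $2n$. On $\A^{2n}/\boldsymbol\mu_e$, the reflexive extension of $\cD|_U$ is therefore the module spanned by the monomials of degree congruent to $-2n\equiv2$ modulo $e$. Since $e\geq3$, all quadratic monomials are minimal generators of this module at the origin. So it is not invertible.

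A morphism $X^+\to\mathrm{Spl}(S)$ as in the statement would extend $\cD|_U$ to a line bundle on $X^+$. As $X^+$ is normal and $X^+\setminus U$ has codimension at least two, this line bundle would be the reflexive extension. This is a contradiction.
\end{proof}

\begin{rmk}
Theorem \ref{thm:flip} concerns stable objects which agree with the ideal sheaves on $U$. It does not address spaces with strictly semistable objects, or families which have been modified along a divisor. In Theorem \ref{thm:all} the polarization $H$ depends on $n$, and we make no claim about a fixed polarization as $n$ grows.
\end{rmk}

\end{document}
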